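# Tachibana's theorem beyond the Bochner threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Petersen proved that a closed Einstein $n$-manifold with $\frac{2(n-1)}3$-nonnegative curvature operator is locally symmetric. They also showed that this threshold is optimal for pointwise nonnegativity of the Bochner term. We raise the threshold to $\min\{\frac{n(n-1)}{n+2},\frac{20n-38}{21}\}$ and weaken the Einstein condition to harmonic curvature. In this generality no threshold larger than $n-1$ is possible. For Kähler–Einstein manifolds of complex dimension $m$ we raise the threshold from $\frac{2(m+1)}3$ to $m$.

## 1. Introduction

For a self-adjoint operator with eigenvalues $\lambda_1\le\lambda_2\le\cdots$, put
$$\Sigma_k=\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}.$$
The operator is *$k$-nonnegative* if $\Sigma_k\ge0$ and *$k$-positive* if $\Sigma_k>0$. These conditions weaken as $k$ grows. A metric has *harmonic curvature* if $\operatorname{div}R=0$, which holds for every Einstein metric. All manifolds below are closed and connected.

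### Previous results

Tachibana [T] proved that harmonic curvature and a nonnegative curvature operator imply local symmetry. The hypothesis was weakened to $\lfloor\frac{n-1}2\rfloor$-nonnegativity by Petersen and Wink [PW1] for Einstein metrics, and by Colombo, Mariani and Rigoli [CMR] for harmonic curvature. Kähler analogues are in [PW2, PW3].

To our knowledge, the best results in general dimension are those of Li and Petersen [LP]. They prove local symmetry for:

* Einstein $n$-manifolds with $\frac{2(n-1)}3$-nonnegative curvature operator;
* manifolds with harmonic curvature under the same condition, provided $n\le341$ (they leave $n\ge342$ open);
* Kähler–Einstein manifolds of complex dimension $m$ for which $R|_{\mathfrak{su}(m)}$ is $\frac{2(m+1)}3$-nonnegative.

They also give algebraic examples in which the relevant Bochner term is negative beyond each of these ranges.

### New results

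For $n\ge4$ let
$$k_n=\min\Big\{\frac{n(n-1)}{n+2},\ \frac{20n-38}{21}\Big\}.$$
The minimum is the first entry for $n\le19$ and the second for $n\ge19$.

**Theorem A.** *Let $(M^n,g)$, $n\ge4$, have harmonic curvature; for instance, let it be Einstein. If its curvature operator is $k_n$-nonnegative, then $M$ is locally symmetric. If the curvature operator is also $k_n$-positive at some point, then $M$ has constant positive curvature.*

We have $k_n>\frac{2(n-1)}3$ for every $n\ge5$. For $n=4$ both numbers equal $2$, and we claim nothing new.

| $n$ | 5 | 10 | 19 | 100 | $n\to\infty$ |
|---|---|---|---|---|---|
| $2(n-1)/3$ | 2.67 | 6 | 12 | 66 | $\sim\frac23n$ |
| $k_n$ | 2.86 | 7.5 | 16.29 | 93.43 | $\sim\frac{20}{21}n$ |

In particular, Theorem A settles the case $n\ge342$ left open in [LP]. The reduction to Einstein metrics uses the next result.

**Theorem B.** *If $M^n$, $n\ge4$, has $\frac{20n-38}{21}$-nonnegative curvature operator, then every Codazzi tensor of constant trace on $M$ is parallel.*

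**Theorem C.** *A Kähler–Einstein manifold of complex dimension $m\ge2$ is locally symmetric if $R|_{\mathfrak{su}(m)}$ is $m$-nonnegative.*

Theorem C improves [LP, Theorem 1.2] for every $m\ge3$.

Theorem A fails if $k_n$ is replaced by any $k>n-1$ (Section 7). So for harmonic curvature the leading coefficient $\frac{20}{21}$ is within $\frac1{21}$ of the best possible. We do not determine the exact optimal threshold.

### Method

The obstruction in [LP] is a Weyl tensor $W$ concentrated on a four-dimensional subspace. The symmetric tensor $\rho_{ij}=\frac14W_{iabc}W_{jabc}$ detects such concentration. We therefore add Berger's integral formula for $\rho$ to a weighted Bochner formula for $W$.

Two new estimates make this work. The first bounds the indefinite gradient term that $\rho$ introduces (Section 3). The second shows that the ordered action estimate of [LP] improves unless $\rho$ is concentrated (Section 4).

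## 2. Preliminaries

Let $V$ be a Euclidean space. Identify $\Lambda^2V$ with $\mathfrak{so}(V)$, with inner product $\langle F,G\rangle=-\frac12\operatorname{tr}(FG)$. Operators on $\Lambda^2V$ carry the Hilbert–Schmidt norm $\|\cdot\|$. Symmetric 2-tensors and all 3-tensors carry the usual tensor norm.

An element $\eta\in\mathfrak{so}(V)$ acts on operators on $\Lambda^2V$ by $\eta\cdot W=[\operatorname{ad}_\eta,W]$, and on symmetric 2-tensors by $\eta\cdot A=[\eta,A]$. We write $\eta_\alpha$ for an orthonormal eigenbasis of $R$, with increasing eigenvalues $\lambda_\alpha$. We set $\Delta=\operatorname{tr}\nabla^2$.

We use three standard facts.

**The Bochner formula** [PW1, PW3]. If $R$ is harmonic and $W$ differs from $R$ by a parallel curvature tensor, then
$$\tfrac12\Delta\|W\|^2=\|\nabla W\|^2+\tfrac12\sum_\alpha\lambda_\alpha\|\eta_\alpha\cdot W\|^2.\tag{1}$$

**The total action** ([PW1, Proposition 2.5], [LP, Proposition 4.3]). Summing over an orthonormal basis of $\mathfrak g$,
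$$\sum_\alpha\|\eta_\alpha\cdot W\|^2=\begin{cases}4(n-1)\|W\|^2,&W\text{ a Weyl tensor},\ \mathfrak g=\mathfrak{so}(n),\\4(m+1)\|W\|^2,&W\text{ a Bochner tensor},\ \mathfrak g=\mathfrak{su}(m).\end{cases}\tag{2}$$

**Berger's formula** (cf. [B, Chapter 16]). For symmetric 2-tensor fields $A,B$, integration by parts and the Ricci identity give
$$\int_M\Big(\nabla_jA_{ia}\nabla_iB_{ja}-\langle\operatorname{div}A,\operatorname{div}B\rangle+\tfrac12\sum_\alpha\lambda_\alpha\langle\eta_\alpha\cdot A,\eta_\alpha\cdot B\rangle\Big)=0.\tag{3}$$
If $A$ and $B$ are diagonal in the same orthonormal frame, the last term equals $\sum_{i<j}K_{ij}(A_{ii}-A_{jj})(B_{ii}-B_{jj})$. Here $K_{ij}$ are the sectional curvatures.

The next two lemmas are versions of [LP, Lemmas 4.1, 3.2 and 3.3]. We include their short proofs.

**Lemma 1.** *Let $\psi_\alpha\ge0$ have sum $S$, and suppose that $\sum_{\alpha\le l}\psi_\alpha\le lS/k$ for all $l$. Then $\sum\lambda_\alpha\psi_\alpha\ge\frac Sk\Sigma_k$.*

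*Proof.* The weights that define $\frac Sk\Sigma_k$ have partial sums $\min(lS/k,S)$. These dominate the partial sums of $\psi$, and the totals agree. Now sum by parts. ∎

We will use the normal form of a unit $\eta\in\mathfrak{so}(V)$. After adding a dimension to $V$ if necessary,
$$\eta=\sum a_iJ_i,\qquad a_1\ge a_2\ge\dots\ge0,\qquad\sum a_i^2=1.$$
Here $V=\bigoplus V_i$ is an orthogonal sum of planes, and $J_i$ is a rotation of $V_i$ by $\pi/2$. Then
$$\mathfrak{so}(V)=\bigoplus_i\mathbb RJ_i\oplus\bigoplus_{i<j}(E_{ij}^+\oplus E_{ij}^-),\tag{4}$$
where $E_{ij}^+$ and $E_{ij}^-$ correspond to the antilinear and the complex linear maps $V_j\to V_i$.

The operator $-\operatorname{ad}_\eta^2$ vanishes on each $J_i$ and equals $(a_i\pm a_j)^2$ on the plane $E_{ij}^\pm$. In particular,
$$|[\eta,F]|^2\le\vartheta(\eta)|F|^2,\qquad\text{where }\ \vartheta(\eta):=\max\{1,(a_1+a_2)^2\}\le2.$$

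**Lemma 2.** *Let $|\eta|=1$ and let $\{F_\beta\}$ be orthonormal in $\mathfrak{so}(V)$.*

*(a) We have $\sum_\beta(|[\eta,F_\beta]|^2-1)_+\le2$.*

*(b) If $\Pi$ is the orthogonal projection onto a subspace perpendicular to all $F_\beta$, then $\sum_\beta(|\Pi[\eta,F_\beta]|^2-1)_+\le1$.*

*Proof.* No two pairs $\{i,j\}$ with $a_i+a_j>1$ are disjoint. So these pairs form a star or a triangle.

For a star with $r$ edges, sum $(a_i+a_j)^2\le(1+\frac1r)a_i^2+(1+r)a_j^2$ over the edges, where $i$ is the centre. This gives $\sum(a_i+a_j)^2\le r+1$. For a triangle the sum is at most $4$.

Hence $\operatorname{tr}(-\operatorname{ad}_\eta^2-1)_+\le2$. Any $r$ orthonormal vectors therefore satisfy $\sum|[\eta,F_\beta]|^2\le r+2$, which gives (a).

For (b), take any $r$ of the $F_\beta$ and adjoin an orthonormal basis of the span of their images $\Pi[\eta,F_\beta]$. Apply the preceding bound to this family of at most $2r$ vectors. Since $\operatorname{ad}_\eta$ is skew-adjoint, we get $2\sum|\Pi[\eta,F_\beta]|^2\le2r+2$. ∎

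## 3. An integral identity and its gradient term

Let $M$ be Einstein with Weyl tensor $W$, or Kähler–Einstein with Bochner tensor $W$. In both cases $\nabla W=\nabla R$. So $W$ is divergence-free and satisfies the second Bianchi identity.

Let $\mu_\alpha$ be the eigenvalue of $W$ on $\eta_\alpha$. Define
$$f=\|W\|^2,\qquad T_j=\nabla_jW,\qquad\xi_j=\langle W,T_j\rangle=\tfrac12\nabla_jf,\qquad\rho=-\tfrac12\sum_\alpha\mu_\alpha^2\eta_\alpha^2.$$
Then $\rho_{ij}=\frac14W_{iabc}W_{jabc}$ and $\operatorname{tr}\rho=f$. As for the Yang–Mills stress tensor, the Bianchi identity gives
$$\nabla_i\rho_{ij}=\tfrac14W_{iabc}\nabla_iW_{jabc}=\tfrac18W_{iabc}\nabla_jW_{iabc}=\tfrac12\xi_j.$$

Let $\gamma$ be a constant. Multiply (1) by $\gamma f$, integrate, and add (3) with $A=B=\rho$. The result is
$$\int_M\Big(\gamma f\|T\|^2+(2\gamma-\tfrac14)|\xi|^2+\mathcal G+\tfrac12\sum_\alpha\lambda_\alpha\psi_\alpha\Big)=0,\tag{5}$$
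where
$$\mathcal G=\nabla_j\rho_{ia}\nabla_i\rho_{ja},\qquad\psi_\alpha=\gamma f\|\eta_\alpha\cdot W\|^2+|\eta_\alpha\cdot\rho|^2.$$

**Proposition 3.** *We have $\mathcal G\ge-\frac7{24}\big(f\|T\|^2+|\xi|^2\big)$. The inequality is strict wherever $f\|T\|^2>0$.*

We first prove an algebraic lemma. Let $H$ be a 3-tensor with $|H|=1$ and
$$H_{jab}=H_{jba},\qquad H_{jab}+H_{abj}+H_{bja}=0.\tag{6}$$
Let $H_j$ denote the symmetric matrix $(H_{jab})_{a,b}$. For $F\in\mathfrak{so}(V)$, define $u(F)\in V\otimes\mathfrak{so}(V)$ by $u_j=H_jF+FH_j$.

Let $u^\circ(F)$ be $u(F)$ minus its totally skew part, and set
$$\mathcal M(F)=\sum_j|u_j^\circ|^2=\tfrac12\sum_{j,a,b}(u^\circ_{jab})^2.$$

**Lemma 4.** *If $F,F'$ are orthonormal, then $\mathcal M(F)+\mathcal M(F')<\frac76$.*

*Proof.* If $d\in\mathbb R^3$ and $x\in\mathbb C^3$ both have coordinate sum zero, then
$$\sum_r|d_rx_r|^2-\tfrac13\Big|\sum_rd_rx_r\Big|^2=\tfrac16|d|^2|x|^2.\tag{7}$$
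To see this, let $\omega=e^{2\pi i/3}$ and write $d_r=c\omega^r+\bar c\bar\omega^r$ and $x_r=y\omega^r+z\bar\omega^r$. The mean-zero part of $d_rx_r$ is $cy\bar\omega^r+\bar cz\omega^r$. Its squared norm is $3|c|^2(|y|^2+|z|^2)$, which is the right side of (7).

Take components in a unitary basis of $V\otimes\mathbb C$ in which $F$ is diagonal, with eigenvalues $i\phi_a$. Since $|F|=1$, we have $|\phi_a|\le1$. Up to an overall sign, $u_{abc}=i(\phi_b-\phi_c)H_{abc}$.

Apply (7) with $d=(\phi_b-\phi_c,\ \phi_c-\phi_a,\ \phi_a-\phi_b)$ and $x=(H_{abc},H_{bca},H_{cab})$, and sum over $a,b,c$. This gives $\mathcal M=\mathcal A+\mathcal B$, where
$$\mathcal A(F)=\tfrac16\sum|H_{abc}|^2(\phi_a^2+\phi_b^2+\phi_c^2),\qquad\mathcal B(F)=-\tfrac16\sum|H_{abc}|^2(\phi_a\phi_b+\phi_b\phi_c+\phi_c\phi_a).$$
The function $-(xy+yz+zx)$ is affine in each variable and is at most $1$ at the vertices of $[-1,1]^3$. Hence $\mathcal B(F)\le\frac16$.

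Consider the quadratic form
$$\tau(v,v)=\tfrac13\big(|H(v,\cdot,\cdot)|^2+|H(\cdot,v,\cdot)|^2+|H(\cdot,\cdot,v)|^2\big).$$
Its eigenvalues $\tau_1\ge\tau_2\ge\dots\ge0$ have sum $1$. Since $H(v,v,v)=0$, no nonzero component of $H$ contains an index three times. So $\tau_1\le\frac23$.

In an orthonormal eigenbasis $e_i$ of $\tau$ we have $\mathcal A(F)=-\frac12\operatorname{tr}(F^2\tau)=\sum_{i<j}\frac{\tau_i+\tau_j}2F_{ij}^2$. Adding the two largest eigenvalues of this quadratic form gives
$$\mathcal A(F)+\mathcal A(F')\le\tfrac12(2\tau_1+\tau_2+\tau_3)\le\tfrac12(1+\tau_1)\le\tfrac56.$$
This proves the lemma when $\tau_1<\frac23$.

Suppose $\tau_1=\frac23$. Then the only nonzero components of $H$ are $H_{j11}=v_j$ and $H_{1j1}=H_{11j}=-v_j/2$, for $j\ne1$. So $H$ is supported on the plane spanned by $e_1$ and $v$. Let $J$ be the unit bivector of this plane.

If $F_{(r)}$ denotes $F$ acting in the $r$-th slot, then $\mathcal B(F)=-\frac16\sum_{r<s}\langle F_{(r)}H,F_{(s)}H\rangle$. This depends only on the compression of $F$ to the plane. Thus $\mathcal B(F)=\langle F,J\rangle^2\mathcal B(J)$, so $\mathcal B(F)+\mathcal B(F')\le\frac16$. The lemma follows in this case too. ∎

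*Proof of Proposition 3.* If $W$ or $T$ vanishes at the point, then $\mathcal G=0$. Otherwise, by homogeneity, assume $f=\|T\|=1$.

Write $\nabla\rho=S+sH$, where $S$ is totally symmetric, $s\ge0$, and $H$ is a unit tensor satisfying (6). By (6), $H_{jia}H_{ija}=-\frac12$. Therefore
$$\mathcal G=|S|^2-\tfrac12s^2.\tag{8}$$

For any orthonormal basis $\zeta_\alpha$ of $\Lambda^2V$ we have $\rho=-\frac12\sum(W\zeta_\alpha)^2$. Differentiating gives
$$\nabla_j\rho=-\tfrac12\sum_\alpha\mu_\alpha\big(\eta_\alpha(T_j\eta_\alpha)+(T_j\eta_\alpha)\eta_\alpha\big).$$
Hence
$$s=\langle H,\nabla\rho\rangle=\sum_{\alpha,j}\mu_\alpha\langle u_j(\eta_\alpha),T_j\eta_\alpha\rangle.$$
By the second Bianchi identity, the 3-tensor $(T_j\eta_\alpha)_{ab}$ has no totally skew part. We may therefore replace $u$ by $u^\circ$, and we obtain
$$s\le\sum_\alpha\sqrt{\mathcal M_\alpha p_\alpha q_\alpha},\qquad\mathcal M_\alpha=\mathcal M(\eta_\alpha),\quad p_\alpha=\mu_\alpha^2,\quad q_\alpha=\sum_j|T_j\eta_\alpha|^2.$$
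Here $\sum p_\alpha=\sum q_\alpha=1$.

For this proof only, relabel so that $\mathcal M_1\ge\mathcal M_2\ge\cdots$, and put $p=p_1$, $q=q_1$. We claim that
$$s^2\le\tfrac12(\mathcal M_1+\mathcal M_2)(1+|\xi|^2).\tag{9}$$

If $p\le\frac12$, Cauchy–Schwarz gives $s^2\le\sum\mathcal M_\alpha p_\alpha\le\frac12(\mathcal M_1+\mathcal M_2)$. The case $q\le\frac12$ is the same.

Now let $p,q>\frac12$. Two applications of Cauchy–Schwarz give
$$s^2\le\Big(\sqrt{\mathcal M_1pq}+\sqrt{\mathcal M_2(1-p)(1-q)}\Big)^2\le\tfrac12(\mathcal M_1+\mathcal M_2)\big(1+(2p-1)(2q-1)\big).$$
Define $x,z\ge0$ by $x^2=\sum_j(T_j)_{11}^2$ and $z^2=\sum_j\sum_{\alpha,\beta\ge2}(T_j)_{\alpha\beta}^2$. Each $T_j$ is self-adjoint, so $x^2-z^2=2q-1>0$.

Since $\xi_j=\sum_\alpha\mu_\alpha(T_j)_{\alpha\alpha}$, we have $|\xi|\ge\sqrt p\,x-\sqrt{1-p}\,z\ge0$. Squaring,
$$|\xi|^2\ge(2p-1)(x^2-z^2)+\big(\sqrt{1-p}\,x-\sqrt p\,z\big)^2\ge(2p-1)(2q-1).$$
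This proves (9). The proposition follows from (8), (9) and Lemma 4. ∎

## 4. The refined action estimate

This section is linear algebra. Let $\mathfrak g\subset\mathfrak{so}(V)$ be a subalgebra, and let $W$ be a self-adjoint operator on $\mathfrak g$ with $\|W\|=1$. Let $\eta_\alpha$ be an orthonormal eigenbasis, with eigenvalues $\mu_1\le\mu_2\le\cdots$. Put
$$\rho=-\tfrac12\sum\mu_\alpha^2\eta_\alpha^2,\qquad Z_\alpha=2|\rho|^2-|\eta_\alpha\cdot\rho|^2.$$

**Proposition 5.** *For every $l$,*
$$\sum_{\alpha\le l}\|\eta_\alpha\cdot W\|^2\le\sum_{\alpha\le l}\big(4+4\min\{\tfrac12,Z_\alpha\}\big).$$

Replacing each minimum by $\frac12$ recovers the bound $6l$ of [LP, Proposition 3.1].

Define
$$D_\alpha=\vartheta(\eta_\alpha)\mu_\alpha^2+\sum_{\beta\ne\alpha}\mu_\beta^2|[\eta_\alpha,\eta_\beta]|^2.$$
Clearly $D_\alpha\le\vartheta(\eta_\alpha)\le2$. So Proposition 5 follows from the next two lemmas.

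**Lemma 6.** *For every $l$, $\ \sum_{\alpha\le l}\|\eta_\alpha\cdot W\|^2\le\sum_{\alpha\le l}(2+2D_\alpha)$.*

*Proof.* The numbers $C_{\alpha\beta\delta}=\langle[\eta_\alpha,\eta_\beta],\eta_\delta\rangle^2$ are totally symmetric, and they vanish when two indices agree. We have
$$\|\eta_\alpha\cdot W\|^2=\sum_{\beta,\delta}C_{\alpha\beta\delta}(\mu_\beta-\mu_\delta)^2=2\sum_\beta\mu_\beta^2|[\eta_\alpha,\eta_\beta]|^2-2\sum_{\beta,\delta}C_{\alpha\beta\delta}\mu_\beta\mu_\delta.\tag{10}$$

For $\alpha\le l$ define
$$z^\alpha_\beta=\begin{cases}\mu_\alpha,&\beta\le l,\\\mu_\beta,&\beta>l,\end{cases}\qquad\Phi^\alpha_{\beta\delta}=\begin{cases}\mu_\alpha^2,&\beta,\delta\le l,\\-2z^\alpha_\beta z^\alpha_\delta,&\text{otherwise}.\end{cases}$$
Then $\sum_{\alpha\le l}|z^\alpha|^2=l$. Moreover,
$$-2\sum_{\alpha\le l}\sum_{\beta,\delta}C_{\alpha\beta\delta}\mu_\beta\mu_\delta\le\sum_{\alpha\le l}\sum_{\beta,\delta}C_{\alpha\beta\delta}\Phi^\alpha_{\beta\delta}.\tag{11}$$
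To check (11), split the sums into three groups.

* The terms with $\beta,\delta>l$ agree on both sides.
* The terms with $\beta\le l<\delta$ agree after exchanging $\alpha$ and $\beta$. The case $\delta\le l<\beta$ is symmetric.
* For $\beta,\delta\le l$, symmetrize in all three indices and use $(\mu_\alpha+\mu_\beta+\mu_\delta)^2\ge0$.

By (10) and (11), it suffices to prove, for each $\alpha\le l$, that
$$\sum_{\beta,\delta}C_{\alpha\beta\delta}\Phi^\alpha_{\beta\delta}\le2|z^\alpha|^2+2\vartheta(\eta_\alpha)\mu_\alpha^2.\tag{12}$$

Fix $\alpha$, drop the superscript, and put $a=|\mu_\alpha|$ and $\vartheta=\vartheta(\eta_\alpha)$. The ordering of the eigenvalues gives $z_\beta\ge-a$. Write $z_\beta=y_\beta+e_\beta$, where $y_\beta=\min(z_\beta,a)\in[-a,a]$. Let $I=\{\beta:e_\beta>0\}$; all its elements exceed $l$.

If $\beta,\delta$ are both in $I$ or both outside $I$, then $\Phi_{\beta\delta}\le y_\beta^2+y_\delta^2$. If $\beta\in I$ and $\delta\notin I$, then $\Phi_{\beta\delta}\le y_\beta^2+y_\delta^2+2ae_\beta$. So the left side of (12) is at most
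$$2\sum_{\beta\ne\alpha}|[\eta_\alpha,\eta_\beta]|^2y_\beta^2+4a\sum_{\beta\in I}e_\beta g_\beta,\qquad g_\beta=\sum_{\delta\notin I}C_{\alpha\beta\delta}.$$

By Lemma 2(a), the first term is at most $2\sum_{\beta\ne\alpha}y_\beta^2+4a^2=2|y|^2+2a^2$. For the second term, use
$$4ae_\beta g_\beta\le4ae_\beta+2e_\beta^2+2a^2(g_\beta-1)_+^2=2(z_\beta^2-y_\beta^2)+2a^2(g_\beta-1)_+^2.$$
We have $g_\beta\le\vartheta$, and $\sum_{\beta\in I}(g_\beta-1)_+\le1$ by Lemma 2(b). Hence the second term is at most $2|z|^2-2|y|^2+2a^2(\vartheta-1)$. Adding the two bounds gives (12). ∎

**Lemma 7.** *For every $\alpha$, $\ D_\alpha\le1+2Z_\alpha$.*

*Proof.* Use the decomposition (4) for $\eta=\eta_\alpha$. Extend $W$ by zero, and let $\nu_{ii}$ and $\nu_{ij}^\pm$ be the traces of $W^2$ over $\mathbb RJ_i$ and $E_{ij}^\pm$. These numbers are nonnegative and sum to $1$. Put $\nu_{ij}=\nu_{ji}=\nu_{ij}^++\nu_{ij}^-$ for $i<j$. Then
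$$D_\alpha=\vartheta(\eta)\mu_\alpha^2+\sum_{i<j}\sum_\pm(a_i\pm a_j)^2\nu_{ij}^\pm,\qquad\nu_{ii}\ge\mu_\alpha^2a_i^2.\tag{13}$$
The trace of $\rho$ over $V_i$ is $t_i=\nu_{ii}+\frac12\sum_{j\ne i}\nu_{ij}$.

*Step 1: a lower bound for $Z_\alpha$.* On symmetric matrices, $-\operatorname{ad}_\eta^2$ has eigenvalue $0$ on $\mathrm{id}_{V_i}$ and eigenvalue $4a_i^2$ on the trace-free matrices on $V_i$. On the off-diagonal blocks its eigenvalues are $(a_i\pm a_j)^2$. Only $4a_1^2$ can exceed $2$. Hence
$$Z_\alpha\ge\sum_it_i^2-\varepsilon r^2,\qquad\varepsilon=(2a_1^2-1)_+,$$
where $r\ge0$ is the difference of the two eigenvalues of the compression of $\rho$ to $V_1$.

For $F\in\mathfrak{so}(V)$ with blocks $F_{ij}$, the compression of $-\frac12F^2$ to $V_1$ is $\frac12\sum_jF_{1j}F_{1j}^T$. The term $j=1$ is scalar. For $j\ge2$, the eigenvalues of the $j$-th term differ by $|F_{1j}^+||F_{1j}^-|$, where $F_{1j}^\pm$ is the component of $F$ in $E_{1j}^\pm$. This is because the map $v\mapsto yv+z\bar v$ of $\mathbb C$ has squared singular values $(|y|\pm|z|)^2$.

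The triangle and Cauchy–Schwarz inequalities now give
$$r\le\sum_{j\ge2}\sqrt{\nu_{1j}^+\nu_{1j}^-}.$$

For $j\ge2$ put $s_j=(\nu_{1j}^2-4\varepsilon\nu_{1j}^+\nu_{1j}^-)^{1/2}$. Then
$$s_j\ge|\nu_{1j}^+-\nu_{1j}^-|,\qquad s_j\ge\sqrt{1-\varepsilon}\,\nu_{1j}.\tag{14}$$
Let $\tilde t_1=\nu_{11}+\frac12\sum_{j\ge2}s_j$, and let $\tilde t_i=t_i$ for $i\ge2$.

The plane vectors $(\nu_{11},0)$ and $\big(\frac12s_j,(\varepsilon\nu_{1j}^+\nu_{1j}^-)^{1/2}\big)$, $j\ge2$, have total length $t_1$. By the triangle inequality, $t_1^2\ge\tilde t_1^2+\varepsilon r^2$. Thus $Z_\alpha\ge\sum\tilde t_i^2$.

*Step 2: linearization.* Put
$$b=\sqrt{1-a_1^2},\qquad c_1=a_1\min(a_1,b),\qquad c_i=a_i^2\ \ (i\ge2),\qquad c_0=1-2\sum_{i\ge1}c_i^2.$$
If $a_1\le b$, then every $a_i^2\le\frac12$, so $c_0\ge0$. If $a_1>b$, then $\sum_{i\ge1}c_i^2\le a_1^2b^2+b^4=b^2$, so $c_0\ge a_1^2-b^2>0$.

From $\tilde t_i^2\ge2c_i\tilde t_i-c_i^2$ we obtain
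$$\begin{aligned}1+2Z_\alpha\ \ge\ &\sum_{2\le i<j}(c_0+2a_i^2+2a_j^2)\nu_{ij}+\sum_{j\ge2}\big((c_0+2a_j^2)\nu_{1j}+2c_1s_j\big)\\&+\sum_i(c_0+4c_i)\nu_{ii}.\end{aligned}\tag{15}$$
The first sum clearly dominates the terms of (13) with $2\le i<j$.

*Step 3: the terms with $i=1$.* We must show that
$$(a_1^2+a_j^2)\nu_{1j}+2a_1a_j(\nu_{1j}^+-\nu_{1j}^-)\le(c_0+2a_j^2)\nu_{1j}+2c_1s_j.$$
If $a_1\le b$, then $s_j=\nu_{1j}$ and $c_1=a_1^2$, and the inequality is clear.

Let $a_1>b$. By (14) and $c_0\ge a_1^2-b^2$, it suffices to show that
$$(b^2-a_j^2)\nu_{1j}\le2a_1(b-a_j)s_j.$$
Here $a_j\le b$ and $1-\varepsilon=2b^2$. So (14) gives $2a_1s_j\ge2b\,\nu_{1j}\ge(b+a_j)\nu_{1j}$, as required.

*Step 4: the term $\vartheta(\eta)\mu_\alpha^2$.* By (13), the last sum in (15) is at least $\Theta\mu_\alpha^2$, where
$$\Theta=c_0+4\sum_ic_ia_i^2=1+4c_1a_1^2-2c_1^2+2\sum_{j\ge2}a_j^4.$$
Since $0\le c_1\le a_1^2$, we have $\Theta\ge1$. It remains to show that $\Theta\ge(a_1+a_2)^2$.

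If $a_1\le b$, then $\Theta\ge1+2a_1^4+2a_2^4\ge2a_1^2+2a_2^2$, which suffices.

If $a_1>b$, then $b^2<\frac12$, so $x\mapsto(a_1+x)^2-2x^4$ increases on $[0,b]$. Since $a_2\le b$,
$$\Theta-(a_1+a_2)^2\ge4a_1^3b-2a_1^2b^2+2b^4-2a_1b=2b(a_1-b)(a_1^2-b^2)\ge0.$$

So $\Theta\ge\vartheta(\eta)$, and the right side of (15) is at least $D_\alpha$. ∎

We record the form in which Proposition 5 will be used. Let $\gamma\ge\frac14$ and $P=|\rho|^2$. When $f=1$, the weights in (5) are $\psi_\alpha=\gamma\|\eta_\alpha\cdot W\|^2+2P-Z_\alpha$. Since $Z_\alpha\le2P$, Proposition 5 gives
$$\sum_{\alpha\le l}\psi_\alpha\le l\Big(4\gamma+2P+(4\gamma-1)\min\{\tfrac12,2P\}\Big).\tag{16}$$

## 5. Einstein and Kähler–Einstein metrics

### Proof of Theorem A for Einstein metrics

Here $R=c\,\mathrm{Id}+W$ with $c$ constant, so $R$ and $W$ have the same ordered eigenbases. Take $\gamma=\frac7{24}$ in (5). We check the hypothesis of Lemma 1 at a point where $W\neq0$.

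By homogeneity we may assume $f=1$. Then $\operatorname{tr}\rho=1$, so $P\ge\frac1n$. If $\rho_i$ are the eigenvalues of $\rho$, then
$$\sum_\alpha|\eta_\alpha\cdot\rho|^2=2\sum_{i<j}(\rho_i-\rho_j)^2=2(nP-1).$$
Let $S=\sum\psi_\alpha$. By (2) and (16),
$$6S=7(n-1)+12(nP-1),\qquad6\sum_{\alpha\le l}\psi_\alpha\le l\,U(P),$$
where $U(P)=7+12P+\min\{\frac12,2P\}$.

As a function of $P$, the quantity $6S-k_nU(P)$ is affine on $[\frac1n,\frac14]$. It is increasing for $P\ge\frac14$, because $k_n<n$. Its values at $P=\frac1n$ and $P=\frac14$ are
$$7\Big(n-1-\frac{n+2}nk_n\Big)\qquad\text{and}\qquad10n-19-\frac{21}2k_n.$$
Both are nonnegative by the definition of $k_n$. So Lemma 1 applies and gives
$$\sum_\alpha\lambda_\alpha\psi_\alpha\ge\frac S{k_n}\Sigma_{k_n}(R)\ge0.$$
This holds without the normalization $f=1$, and trivially where $W=0$. Also $S>0$ wherever $W\ne0$.

The remaining part of the integrand in (5) is $\frac7{24}f\|T\|^2+\frac13|\xi|^2+\mathcal G$. By Proposition 3 it is nonnegative, and it is positive wherever $f\|T\|^2>0$.

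Therefore $f\|T\|^2\equiv0$. Since $|\nabla f|^2\le4f\|T\|^2$, the function $f$ is constant. Whether or not this constant is zero, we conclude that $\nabla R=\nabla W=0$.

Equation (5) also forces $S\,\Sigma_{k_n}(R)\equiv0$. If $\Sigma_{k_n}(R)>0$ at some point, then $W$ vanishes there, and hence everywhere. In that case $R=c\,\mathrm{Id}$ with $c>0$. ∎

### Proof of Theorem C

Now $W$ is the Bochner tensor. It is supported on $\mathfrak{su}(m)$, and $R|_{\mathfrak{su}(m)}=c\,\mathrm{Id}+W$. The operator $R$ vanishes on $\mathfrak u(m)^\perp$, and its eigenvector $J$ acts trivially on $W$ and $\rho$. So only $\mathfrak{su}(m)$ contributes to the sum in (5).

Take $\gamma=\frac14$ and normalize $f=1$ at a point. The tensor $J(\rho-\frac1{2m}g)$ lies in $\mathfrak{su}(m)$, and the adjoint representation has Casimir constant $2m$ for our metric. With (2), this gives
$$\sum_\alpha\psi_\alpha=(m+1)+2m\Big(P-\frac1{2m}\Big)=m(1+2P).$$
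By (16), $\sum_{\alpha\le l}\psi_\alpha\le l(1+2P)$. Lemma 1 therefore gives $\sum\lambda_\alpha\psi_\alpha\ge0$.

It remains to improve Proposition 3 to
$$\mathcal G\ge-\tfrac18f\|T\|^2.\tag{17}$$
In a unitary frame let $W_i=(W_{i\bar bc\bar d})_{b,c,d}\in\mathbb C^{m^3}$. Using Hermitian products,
$$f=\sum_i|W_i|^2,\qquad\|T\|^2=2\sum_{j,a}|\nabla_{\bar j}W_a|^2,\qquad\rho_{i\bar a}=\tfrac12\langle W_i,W_a\rangle.$$
Moreover,
$$\mathcal G=2\sum_{i,j,a}\nabla_j\rho_{i\bar a}\,\overline{\nabla_i\rho_{j\bar a}}\ge-\sum_a\sum_{i<j}|\nabla_j\rho_{i\bar a}-\nabla_i\rho_{j\bar a}|^2.$$
The Bianchi identity $\nabla_jW_i=\nabla_iW_j$ gives
$$\nabla_j\rho_{i\bar a}-\nabla_i\rho_{j\bar a}=\tfrac12\big(\langle W_i,\nabla_{\bar j}W_a\rangle-\langle W_j,\nabla_{\bar i}W_a\rangle\big).$$

Choose the frame to diagonalize $\rho$ at the point. Then $W_i=|W_i|U_i$ with the $U_i$ orthonormal. Since $|W_i|^2+|W_j|^2\le f$ for $i\ne j$, the Cauchy–Schwarz and Bessel inequalities give
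$$-\mathcal G\le\frac f4\sum_{a,i,j}|\langle U_i,\nabla_{\bar j}W_a\rangle|^2\le\frac f8\|T\|^2.$$
This is (17). Now (5) yields $\int_Mf\|T\|^2=0$, and $\nabla R=0$ follows as before. ∎

## 6. Codazzi tensors and harmonic curvature

Integral identities for powers of a Codazzi tensor are familiar from the work of Peng and Terng on minimal hypersurfaces [PT]. We combine three such identities.

### Proof of Theorem B

Subtracting a constant multiple of $g$, we may assume that the Codazzi tensor $h$ is trace-free. In this proof put $f=|h|^2$ and $T=\nabla h$. Then $T$ is totally symmetric, $\operatorname{div}h=0$, and $\operatorname{div}(h^2)=\frac12\nabla f$.

Work in an eigenframe of $h$, with eigenvalues $x_i$. For a pair of indices $i<j$ put
$$q=x_i^2+x_j^2,\qquad p=x_ix_j.$$
For any triple of indices $a,b,c$ put
$$\sigma=x_a^2+x_b^2+x_c^2,\qquad e=x_ax_b+x_bx_c+x_cx_a.$$

We apply (3) to three pairs $(A,B)$. After symmetrizing in $a,b,c$, the integrands are as follows.

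| $(A,B)$ | gradient terms | coefficient of $K_{ij}(x_i-x_j)^2$ |
|---|---|---|
| $(h,fh)$ | $f\sum T_{abc}^2+\frac12\lvert\nabla f\rvert^2$ | $f$ |
| $(h,h^3)$ | $\sum(\frac23\sigma+\frac13e)T_{abc}^2$ | $q+p$ |
| $(h^2,h^2)$ | $\sum(\frac13\sigma+e)T_{abc}^2-\frac14\lvert\nabla f\rvert^2$ | $q+2p$ |

Adding the rows with coefficients $\frac{11}{10}$, $-1$ and $2$ gives
$$\int_M\Big(\sum_{a,b,c}\big(\tfrac{11}{10}f+\tfrac53e\big)T_{abc}^2+\tfrac1{20}|\nabla f|^2+\sum_{i<j}K_{ij}\Psi_{ij}\Big)=0,\tag{18}$$
where
$$\Psi_{ij}=(q-2p)\big(\tfrac{11}{10}f+q+3p\big).$$

*The gradient terms.* We claim that $e\ge-\frac58f$. For three distinct indices, $e\ge-\frac12\sigma\ge-\frac12f$. For three equal indices, $e\ge0$. For $a=b\ne c$,
$$e=x_a^2+2x_ax_c\ge-\tfrac58(x_a^2+x_c^2),$$
because $\frac{13}8\cdot\frac58>1$. So the first sum in (18) is at least $\frac7{120}f|T|^2$.

*The curvature term.* It vanishes where $f=0$. Elsewhere we may normalize $f=1$. Then $2|p|\le q\le1$, so $\Psi_{ij}\ge0$.

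Put $L=\frac{11}{10}+\sum x_i^4$. Since $\sum x_i=0$, summing the weights of the three rows gives
$$\sum_{i<j}\Psi_{ij}=\tfrac{11}{10}n-n\sum x_i^4+2\Big(n\sum x_i^4-1\Big)=nL-2\ge\big(n-\tfrac{19}{10}\big)L.$$
From $\sum x_a^4\ge q^2-2p^2$ we also get
$$\tfrac{21}{20}L-\Psi_{ij}\ge(1-q)\Big(\frac{21-q}{20}+p\Big)+\Big(\frac{21}{200}+\frac65p+\frac{39}{10}p^2\Big)\ge0.$$
The last inequality holds because the quadratic in $p$ has negative discriminant.

Let $\Psi$ be the operator on $\Lambda^2V$ with eigenvalue $\Psi_{ij}$ on $e_i\wedge e_j$. We have shown that
$$0\le\Psi\le\frac{\operatorname{tr}\Psi}k\,\mathrm{Id},\qquad k=\tfrac{20}{21}\big(n-\tfrac{19}{10}\big)=\frac{20n-38}{21}.$$
Apply Lemma 1 to the weights $\langle\Psi\eta_\alpha,\eta_\alpha\rangle$. It gives $\sum K_{ij}\Psi_{ij}=\operatorname{tr}(R\Psi)\ge0$.

Now (18) forces $f|T|^2\equiv0$ and $\nabla f\equiv0$. Hence $\nabla h=0$. ∎

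### Proof of Theorem A

If the curvature is harmonic, then $\operatorname{Ric}$ is a Codazzi tensor of constant trace. By Theorem B it is parallel. If $g$ is Einstein, Section 5 applies.

Otherwise we argue as in [LP, Corollary A.3]. The metric is locally a nontrivial product, so $\dim\ker R\ge n-1>k_n$. Thus $\Sigma_{k_n}(R)\le0$, with strict inequality if $R$ has a negative eigenvalue.

It follows that $R\ge0$ and that $R$ is nowhere $k_n$-positive. Integrating (1) with $W=R$ gives $\nabla R=0$. ∎

## 7. The threshold cannot exceed $n-1$

**Proposition 8.** *For $n\ge4$ and $n-1<k\le\binom n2$, there is a metric on $S^1\times S^{n-1}$ that has harmonic curvature and $k$-positive curvature operator but is not locally symmetric.*

*Proof.* We use warped products of the kind constructed by Derdziński [D]. Consider the equation
$$2\phi\phi''=(n-2)(1-\phi'^2-\phi^2).$$
It has the first integral $\phi^{n-2}(\phi'^2-1)+\frac{n-2}n\phi^n$, which has a nondegenerate minimum at $(\phi,\phi')=(1,0)$. So there are nonconstant periodic solutions arbitrarily $C^2$-close to $1$.

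For such a solution, the metric $dt^2+\phi^2g_{S^{n-1}}$ descends to $S^1\times S^{n-1}$. It is conformally flat and has constant scalar curvature $(n-1)(n-2)$. Hence its curvature is harmonic.

Its curvature operator has the eigenvalue $-\phi''/\phi$ with multiplicity $n-1$. All other eigenvalues equal $(1-\phi'^2)/\phi^2$. For $\phi$ close to $1$ these values are close to $0$ and $1$, so the operator is $k$-positive. The first eigenvalue is not constant, so the metric is not locally symmetric. ∎

The optimal threshold for harmonic curvature therefore lies in $[k_n,\,n-1]$. These examples are not Einstein, so the optimal threshold for Einstein metrics may be larger.
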